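\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title{Homotopical Dynamics: Continuation and Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to Conley's continuation theorem. On a closed, simply
connected manifold of dimension $n\geq 6$, consider the isolated invariant sets
that continue to gradient flows without rest points of index $0,1,n-1,n$. They
are classified up to continuation by a homotopical refinement of the Conley
index, whose possible values we determine. On the sphere, when the Morse indices
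lie in an interval of length at most $n/2-1$, this invariant reduces to the
Conley indices of the flow and of its inverse, together with the
Spanier-Whitehead duality between them. This range is sharp.
\end{abstract}

\maketitle

\section{Introduction.}

The usefulness of the Conley index comes from the continuation theorem
\cite{Conley}: if a flow $\gamma$ is deformed and an isolated invariant set $S$
stays isolated, then the homotopy type $c_{\gamma}(S)$ does not change. At the end
of his monograph Conley asked for a converse, namely how far the index determines
the class of $S$ under continuation \cite[p.~83]{Conley}. Three lines of work bear
on this question:

-Reineck has shown that every isolated invariant set continues to a gradient flow
\cite{Reineck1} and, under connectivity and dimension assumptions, to one with the
least number of rest points that homology allows \cite{Reineck2}.

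-Finer invariants have been introduced, such as the index over a base \cite{MRS}.

-For asymptotically stable rest points, partial positive answers have been given by
Jongeneel \cite{Jongeneel} and Kvalheim \cite{Kvalheim}.

These results do not decide, in general, when two sets with the same index are
related by continuation.\medskip

The set $S$ has a second index, $c_{-\gamma}(S)$, that of the inverse flow.
Extending results of Franks \cite{Franks} and McCord \cite{McCord}, Cornea
\cite{Cornea} proved that, on a stably parallelizable manifold, the two indices and
the connection maps of attractor-repellor pairs are Spanier-Whitehead duals. Thus
the data of $\gamma$ and of $-\gamma$ are redundant after suspension. His question
of how redundant they are also makes sense without suspending, and in that form it
turns out to be closely tied to Conley's. We consider two problems, both in a fixed
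manifold.

\begin{itemize}
\item Find complete invariants for continuation, and describe the values they take.
\item Decide whether duality is the only relation between the two indices, and
whether the two indices with their duality determine the continuation class.
\end{itemize}

Let $M$ be closed, simply connected and of dimension $n\geq 6$. Call $S$
\emph{simple} if it continues to a gradient flow whose rest points are
nondegenerate and have index between $2$ and $n-2$. This holds, for instance, if
$S$ has a simply connected isolating block with connected, non-empty entrance and
exit sets. The condition plays the part that simple connectivity plays in the
$h$-cobordism theorem. We obtain the following answers for simple sets.

\begin{itemize}
\item The continuation classes are in bijection with the homotopy types, over $M$,
of certain diagrams of spaces
$A\leftarrow V^{-}\rightarrow W\leftarrow V^{+}\rightarrow B$
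(Theorem \ref{main}). The cofibres $W/V^{-}$ and $W/V^{+}$ are the two Conley
indices. The diagrams that occur are characterized by a condition on the homotopy
pull-back and by duality.
\item Let $M=S^{n}$ and $n\leq 2(p+q)-2$. Consider the sets for which
$c_{\gamma}(S)$ is $(p-1)$-connected and $c_{-\gamma}(S)$ is $(q-1)$-connected.
Their continuation classes are in bijection with the triples $(X,Y,\mu)$ formed by
two finite complexes of these connectivities and a Spanier-Whitehead $n$-duality
between them (Theorem \ref{meta}).
\item If the cells of $c_{\gamma}(S)$ lie in dimensions $p,\dots,d$ and
$n\geq 2d-p+1$, then on $S^{n}$ the Conley index alone is a complete invariant
(Corollary \ref{alone}).
\end{itemize}

The results for $S^{n}$ also hold for $\R^{n}$. Neither of the two ranges can be
improved (Corollary \ref{sharp}). For example, in $\R^{9}$ there are exactly two
classes of simple sets with index $S^{3}\vee S^{6}$. Their inverse indices agree as
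well, and they are told apart by the duality map. In $\R^{7}$ there are infinitely
many classes that share both indices and the stable duality.\medskip

The model for these statements is the reduction of embedding problems to homotopy
theory \cite[\S 11]{Wall}. The closest analogue of the second one is the theorem of
Connolly and Williams \cite{ConnollyW} (see also \cite{Klein}), which classifies
embeddings of a complex in a sphere, up to homotopy type, by Spanier-Whitehead duals
in a similar range. Their setting corresponds to flows for which $c_{-\gamma}(S)$ is
the suspension of a complement. For a general flow neither index is a suspension,
and the topology of an isolating block is not preserved by continuation. Our surgery
arguments use the codimension one technique of Browder \cite{Browder}, the method of
Wall's $\pi$-$\pi$ theorem \cite[\S 4]{Wall}, and Kreck's idea \cite{Kreck} of
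working over a target that is not a Poincar\'e complex.

The second section recalls the facts we need. The third contains the precise
statements and the proofs. We first describe continuation by handle moves on
splittings of $M$, and use this description to define the invariant. We then prove
that a concordance of splittings along which both indices are constant yields a
continuation. Such concordances are produced from homotopies by surgery, and the
classification follows.

\section{Recalls.}

Throughout, $M$ is a closed, oriented, simply connected smooth manifold of dimension
$n\geq 6$. Simply connected spaces are non-empty and connected. Homology is
integral, and is reduced for pointed spaces. We write $H_{\ast}(P,Q)$ and
$\pi_{\ast}(P,Q)$ for the relative groups of a map $Q\rightarrow P$. The map is
$r$-connected if its relative homotopy vanishes in degrees $\leq r$. Corners are
rounded when necessary.

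\subsection{Spanier-Whitehead duality.}

\subsubsection{Definitions.}
Let $X$ and $Y$ be pointed complexes with finitely generated total homology. A class
in $H_{n}(X\wedge Y)$ is a \emph{duality class} if the slant product with it gives
isomorphisms $H^{i}(Y)\rightarrow H_{n-i}(X)$. This condition is symmetric in $X$ and
$Y$. A map $\mu:S^{n}\rightarrow X\wedge Y$ is an \emph{$n$-duality} if
$\mu_{\ast}[S^{n}]$ is a duality class. For a finite complex $X$, the pair $(Y,\mu)$
exists and is unique in the stable category \cite{Spanier}.

\subsubsection{Ranges.}\label{ranges}
If $Y$ is $(q-1)$-connected, the stabilization map $[K,Y]\rightarrow\{K,Y\}$ is onto
for $\dim K\leq 2q-1$ and bijective for $\dim K\leq 2q-2$. Hence a finite spectrum
with cells in dimensions $q,\dots,2q$ is the suspension spectrum of a
$(q-1)$-connected finite complex.

If $Q\rightarrow P$ is a $(k-1)$-connected map of simply connected spaces and
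$k\geq 2$, then $\pi_{i}(P,Q)\rightarrow H_{i}(P,Q)$ is bijective for $i\leq k$ and
onto for $i=k+1$. This follows from homotopy excision and the Hurewicz theorem for
$P/Q$ \cite[\S 4.2]{Hatcher}.

\subsection{Handles.}
Let $Q$ be a compact connected manifold of dimension $m\geq 6$. In (H1) and (H2) it
is a cobordism starting from $U\subset\partial Q$, and is a product along
$\partial U$.

\begin{itemize}
\item[(H1)] If $(Q,U)$ is $r$-connected and $r\leq m-4$, then $Q$ has a handle
decomposition on $U$ without handles of index $\leq r$ \cite{WallGC}.
\item[(H2)] If $Q$ and both ends are simply connected and $H_{\ast}(Q,U)=0$, then the
product structure along $\partial U$ extends to $Q$ \cite{Smale}.
\item[(H3)] A diffeomorphism of $M$ that is pseudo-isotopic to the identity is
isotopic to the identity \cite{Cerf}.
\item[(H4)] Let $V\subset\partial Q$ have codimension zero, with $Q$ and $V$ simply
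connected. If $2j\leq m$, every map $(D^{j},S^{j-1})\rightarrow(Q,V)$ is homotopic to
an embedding. For $2j<m$ this is general position. For $2j=m$ the double points are
removed across half Whitney disks with one side in $V$ \cite[\S 4]{Wall}.
\end{itemize}

\subsection{The Conley index.}
All vector fields are smooth. Two isolated invariant sets are \emph{related by
continuation} if they are the ends of a family $(\xi_{\lambda},S_{\lambda})$,
$\lambda\in[0,1]$, where the fields $\xi_{\lambda}$ vary continuously and, locally in
$\lambda$, the sets $S_{\lambda}$ have a common isolating neighborhood. By linear
interpolation, the class of $(\xi,S)$ depends only on the germ of $\xi$ along $S$.

A \emph{block} is a compact $n$-dimensional submanifold $N$ whose boundary is the
union of two faces $N^{-}$ and $N^{+}$, meeting along their common boundary $P$ in a
corner. The field is transverse to both faces. It points out along $N^{-}$ and in
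along $N^{+}$. Every isolating neighborhood of $S$ contains a block isolating $S$
\cite{ConleyE}, \cite{WilsonY}, and
$$c_{\gamma}(S)=N/N^{-},\qquad c_{-\gamma}(S)=N/N^{+}.$$
A block remains a block for nearby fields, and it isolates the continuation of $S$.
A block $N'\subset N$ is \emph{convex} in $N$ if every orbit segment in $N$ with ends
in $N'$ lies in $N'$.

\begin{lem}\label{convex}
Any two blocks $N$, $N'$ for $S$ contain in their interiors a block for $S$ that is
convex in both.
\end{lem}

\begin{proof}
The sets $N_{t}=\{x:\gamma_{[-t,t]}(x)\subset N\}$ are convex in $N$ and shrink to
$S$. If $2t$ is a regular value of the time taken to cross $N$, then $N_{t}$ is a
block. For large $t$, every orbit segment in $N'$ with ends in $N_{t}$ lies in $N$.
Otherwise we would obtain in the limit a point outside the interior of $N$ whose
whole orbit lies in $N'$. Hence $N_{t}$ is also convex in $N'$.
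\end{proof}

\section{Splittings, concordance and classification.}

\subsection{Splittings.}

\begin{defi}
A \emph{splitting} $T$ is a $CW$-complex $|T|$ written as a union of subcomplexes
$A\cup W\cup B$ with $A\cap B=\emptyset$. Its five \emph{pieces} are $A$, $W$, $B$,
$V^{-}=A\cap W$ and $V^{+}=W\cap B$. It is \emph{simply connected} if all five are.
We put
$$X(T)=W/V^{-},\qquad Y(T)=W/V^{+}.$$
The map $\mu_{T}:|T|\rightarrow X(T)\wedge Y(T)$ is the diagonal on $W$ and is
constant on $A\cup B$.

A \emph{map} of splittings sends each piece into the corresponding piece. It is an
\emph{equivalence} if it is a homotopy equivalence on each piece. It is an
\emph{index equivalence} if it induces homology isomorphisms on $|T|$, $X(T)$ and
$Y(T)$.
\end{defi}

A diagram $A\leftarrow V^{-}\rightarrow W\leftarrow V^{+}\rightarrow B$ gives a
splitting by means of mapping cylinders. In particular, up to equivalence, $V^{\pm}$
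have product neighborhoods. A splitting of a compact manifold is \emph{smooth} if
$V^{\pm}$ are hypersurfaces, transverse to the boundary, which separate the adjacent
pieces. For a smooth splitting $D$ of $M$, the class $(\mu_{D})_{\ast}[M]$ is a
duality class, by Poincar\'e-Lefschetz duality in $W$. For $M=S^{n}$ the map
$\mu_{D}$ is the duality between the two indices considered in \cite{Cornea}, written
as a map out of the sphere.

Each of the following constructions has a second version, in which $A$, $V^{-}$ are
interchanged with $B$, $V^{+}$. Both versions are always allowed.

Let $\Delta^{j+1}$ be the upper half of the ball of radius $3$ in $\R^{j+1}$, and let
$D^{j}$ be its flat face, $j\geq 0$. Split both by
$$B=\{|x|\leq 1\},\quad W=\{1\leq|x|\leq 2\},\quad A=\{|x|\geq 2\}.$$
For a map of splittings $d:D^{j}\rightarrow T$ we call $T\cup_{d}\Delta^{j+1}$ a
\emph{$j$-expansion} of $T$. Up to homotopy it attaches one $j$-cell to each of $A$,
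$V^{-}$, $W$, $V^{+}$ and leaves $B$ unchanged. The inclusion of $T$ induces homotopy
equivalences on $|T|$, $X(T)$ and $Y(T)$.

Now let $D$ be a smooth splitting of $M$, and let $d$ be an embedding transverse to
$V^{\pm}$. Choose a tubular neighborhood with coordinates $(x,y)$, $|y|\leq 3$, in
which the splitting depends only on $x$. The \emph{transfer} of $D$ along $d$ is the
splitting $D'$ obtained by adding $\{|y|\leq 1\}$ to $A$ and $\{|y|\leq 2\}$ to
$A\cup W$.

Suppose that $M$ is a boundary component of a smoothly split manifold, and that $d$
extends there to an embedding of $\Delta^{j+1}$ which respects the splittings and is
transverse to the hypersurfaces. Then a regular neighborhood of $M\cup\Delta^{j+1}$
is a collar $M\times I$ with ends $D$ and $D'$. This smooth splitting of $M\times I$
is determined by $d$, and we call it the \emph{trace} of the transfer. It is
equivalent to the expansion of $D$ along $d$. Conversely, $D$ is the transfer of $D'$
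along the disk $\{x=0\}$, with the same trace. So the trace is also equivalent to an
$(n-j)$-expansion of $D'$.

\begin{prop}\label{moves}
A smooth splitting $D$ of $M$ determines a continuation class, whose two Conley
indices are $X(D)$ and $Y(D)$. Every class arises in this way. Two splittings
determine the same class if and only if they are related by isotopies and transfers.
\end{prop}

\begin{proof}
The fields that enter $W$ along $V^{+}$ and leave it along $V^{-}$ form a convex set,
and $W$ is a block for each of them. So $D$ determines a class, which is unchanged by
isotopy. Given a transfer, choose such a field equal to $(x,-\psi(|y|)y)$ in the
tubular neighborhood, with $\psi>0$ on $[0,5/2)$ and $\psi=0$ afterwards. Both $W$
and the new middle piece $W'$ are blocks for this field, and neither contains a whole
orbit through a point of the tubular neighborhood. Hence they isolate the same set.

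Let $N$ be a block for a field $\xi$, and let $O$ be the closure of $M-N$. Near the
corner $P$ write $N=\{u\geq 0,v\geq 0\}$, with $N^{-}=\{u=0\}$ and $N^{+}=\{v=0\}$.
Choose a function $f$ on $O$ which equals $u-v$ near $P$, is negative on $N^{-}-P$, is
positive on $N^{+}-P$, and has $0$ as a regular value. Then $H=f^{-1}(0)$ is a
hypersurface with boundary $P$. We have $\xi f<0$ near $P$, and we modify $\xi$ away
from $N$ so that $\xi f<0$ along all of $H$. For small $\epsilon$ the sets
$$A=\{f\leq-\epsilon\},\quad W=N\cup\{|f|\leq\epsilon\},\quad B=\{f\geq\epsilon\}$$
form a splitting $D(N,f)$. An orbit that leaves $N$ does so with $f\leq 0$, and $f$
then decreases as long as the orbit stays in $W$. So $N$ is convex in $W$ and both
isolate the same set. Thus every class arises.

Two choices of $f$ are joined by a path of functions satisfying the same boundary
conditions. Along a generic path, finitely many nondegenerate interior critical
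points cross the level $0$, one at a time, and each crossing is a transfer. Therefore,
up to isotopies and transfers, $D(N,f)$ depends only on $N$.

Next, let $D$ be a splitting with a field as above, and let $N$ be a convex block in
the interior of $W$ that isolates the same set. The orbit segments of $W$ that miss
the interior of $N$ form a product. They have a cross section $H$ with boundary $P$.
Take $f$ with zero set $H$. The middle piece of $D(N,f)$ lies in $W$ and meets each
orbit segment of $W$ in one interval, so the flow gives an isotopy from $D(N,f)$ to
$D$. By Lemma \ref{convex} it follows that, up to isotopies and transfers, $D(N,f)$
depends only on the isolated invariant set. Since blocks persist, it is locally
constant along a continuation. Finally, every splitting is of the form $D(W,f)$.
\end{proof}

\begin{defi}
An isolated invariant set is \emph{simple} if it continues to a set having a block
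$N$ for which both inclusions $N^{\pm}\subset N$ are $1$-connected.
\end{defi}

\begin{lem}\label{simple}
The class of a simple set is determined by a simply connected smooth splitting.
\end{lem}

\begin{proof}
In $D(N,f)$ the maps $V^{\pm}\rightarrow W$ are $1$-connected, since up to homotopy
they are obtained from $N^{\pm}\rightarrow N$ by gluing $H$ along $P$. We use
transfers with $j\leq 2$. By general position, every map of splittings
$D^{j}\rightarrow D$ can be deformed to a suitable embedding. As $n-j\geq 3$, the
transfer has the same effect on $\pi_{0}$ and $\pi_{1}$ of the pieces as the
expansion.

A transfer with $j=0$ makes $W$ non-empty. If $W$ is disconnected, some component of
$A$ or $B$ meets two of its components. We join these by a transfer along an arc. So
we may assume that $W$ and $V^{\pm}$ are connected, and then so are $A$ and $B$. Use
an arc crossing $W$ as base point.

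A loop in $V^{-}$ that is trivial in $W$ is homotopic in $W$ to a constant loop in
$V^{+}$, so a transfer kills it. The same holds for $V^{+}$. Finitely many transfers
therefore give $\pi_{1}V^{-}=\pi_{1}W=\pi_{1}V^{+}$. Call this group $G$.

Transfers along arcs that cross $W$ next to the base arc and follow generators of
$\pi_{1}B$ make $G\rightarrow\pi_{1}B$ onto. Transfers along $2$-disks centered in $B$
then make it bijective. Now $\pi_{1}A=\pi_{1}M=1$ by van Kampen's theorem. Transfers
along $2$-disks centered in $A$ finally kill $G$, and with it $\pi_{1}B$.
\end{proof}

By Smale's theorem \cite{Smale}, the cobordism $W$ of a simply connected splitting has
a Morse function with indices in $[2,n-2]$. Conversely, a block for such a gradient
flow is obtained from either face by attaching cells of dimension at least $2$. So
the definition above agrees with the one in the introduction.

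\subsection{The saturated index.}
For a splitting $T$, let $F$ be the space of paths in $W$ from $V^{-}$ to $V^{+}$. It
is the homotopy pull-back of $V^{-}\rightarrow W\leftarrow V^{+}$. The two end points
give maps $F\rightarrow A$ and $F\rightarrow B$.

\begin{defi}
The splitting $T$ is \emph{saturated} if $F\rightarrow A$ and $F\rightarrow B$ are weak
homotopy equivalences.
\end{defi}

A map of splittings $D^{j}\rightarrow T$ amounts to a map
$(D^{j},S^{j-1})\rightarrow(B,F)$. An extension to $\Delta^{j+1}$ amounts to a
compression of this map into $F$. Hence \emph{a map to a saturated splitting extends
over every expansion of its source}.

\begin{lem}\label{whitehead}
Let $T$ and $T'$ be simply connected and saturated.

a. Every index equivalence $T\rightarrow T'$ is an equivalence.

b. If the homology groups of $|T|$, $X(T)$ and $Y(T)$ are finitely generated, then so
are those of the pieces of $T$.
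\end{lem}

\begin{proof}
a. The relative homology groups of the maps on $V^{-}$, $W$ and $V^{+}$ are isomorphic
to each other, because $X$ and $Y$ are preserved. Denote them by $v_{\ast}$, and
denote those of the maps on $A$ and $B$ by $a_{\ast}$ and $b_{\ast}$. Since the total
space is preserved, the Mayer-Vietoris sequence shows that
$v_{\ast}\rightarrow a_{\ast}\oplus b_{\ast}$ is an isomorphism.

Suppose that $v_{i}=0$ for $i<j$, where $j\geq 2$. In degree $j$ the five relative
homotopy groups equal the relative homology groups. The exact sequence of a homotopy
pull-back shows that $\pi_{j}(F',F)\rightarrow v_{j}$ is onto. By saturation, the
composite $\pi_{j}(F',F)\rightarrow v_{j}\rightarrow a_{j}$ is bijective. So
$v_{j}\rightarrow a_{j}$ is injective, which means that $b_{j}=0$. In the same way
$a_{j}=0$. By induction all these groups vanish.

b. Apply the same argument to the absolute groups of $T$, modulo the Serre class of
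finitely generated abelian groups.
\end{proof}

\begin{defi}\label{type}
A \emph{dual type} on $M$ is a pair $(T,e)$, where $T$ is a simply connected,
saturated splitting and $e:M\rightarrow|T|$ is a homotopy equivalence. We require that
$X(T)$ and $Y(T)$ have finitely generated total homology and that
$(\mu_{T}e)_{\ast}[M]$ be a duality class. Two dual types are \emph{equivalent} if
there is an equivalence of splittings $g:T\rightarrow T'$ with $ge\simeq e'$.
\end{defi}

\begin{prop}\label{invariant}
Let $S$ be simple and let $D$ be a simply connected smooth splitting in its class.
There is an index equivalence $e:D\rightarrow T$ with $T$ simply connected and
saturated. The pair $(T,e)$ is a dual type. Up to equivalence it depends only on the
continuation class of $S$.
\end{prop}

We call this dual type the \emph{saturated index} of $S$.

\begin{proof}
Expand $D$ along all homotopy classes of maps $D^{j}\rightarrow D$ with $j\geq 2$, in
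both versions. Repeat the operation countably many times and let $T$ be the union. Its
pieces are simply connected, so $F$ is connected and the maps to $A$ and $B$ are
$1$-connected. By compactness their higher relative homotopy groups vanish too. So $T$
is saturated. The inclusion $e$ of $D$ is an index equivalence, and hence $(T,e)$ is a
dual type.

Any other index equivalence $D\rightarrow T'$ as in the statement extends to a map
$T\rightarrow T'$. This map is an index equivalence, so it is an equivalence by
Lemma \ref{whitehead}.

Let $D'$ be another simply connected splitting in the class. By
Proposition \ref{moves} it is joined to $D$ by isotopies and transfers. The
intermediate splittings need not be simply connected. Nevertheless, at each step the
map to $T$ extends over the trace, and both ends include in the trace by index
equivalences. We arrive at an index equivalence $D'\rightarrow T$ which, as a map
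$M\rightarrow|T|$, is homotopic to $e$.
\end{proof}

\subsection{Concordance.}
The next step is an $h$-cobordism theorem for continuation. We need a general position
lemma first.

\begin{lem}\label{onedisk}
Let $U=U_{0}\cup V$ be a compact $n$-manifold, cut along a closed connected hypersurface
$V_{0}$. Assume that $U_{0}$ is simply connected and that $V$ has a handle decomposition
on $V_{0}$ with handles of index $\geq j$, where $2\leq j\leq n-3$. Let $\Sigma\subset U$
be an embedded $j$-sphere, or an embedded $j$-disk with boundary in
$\partial U\cap U_{0}$, whose class in $H_{j}(U,U_{0})$ is not zero. Then $\Sigma$ can be
isotoped, relative to its boundary, so as to be transverse to $V_{0}$ and to meet $V$ in
a single disk.
\end{lem}

\begin{proof}
By general position $\Sigma$ misses the cocores of the handles of index $>j$ and is
transverse to those of index $j$. After an isotopy, $\Sigma\cap V$ is therefore a
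non-empty union of parallel copies of cores.

Suppose that there are at least two. As $j\geq 2$, the manifold $\Sigma\cap U_{0}$ is
connected, so we can join two of these disks by an arc in it. Join the ends of this arc
by a second arc in $V_{0}$ whose interior misses $\Sigma$. The resulting loop bounds a
$2$-disk in $U_{0}$. Since $j+2<n$, we may take this disk embedded and meeting $\Sigma$
only along the first arc. Push a neighborhood of the first arc in $\Sigma$ across the
$2$-disk and into $V$. This joins the two $j$-disks by a band, and their number drops by
one.
\end{proof}

\begin{prop}\label{concordance}
Let $E$ be a simply connected smooth splitting of $M\times I$ whose ends $D_{0}$ and
$D_{1}$ are simply connected. If $D_{0}\subset E$ is an index equivalence, then $D_{0}$
and $D_{1}$ determine the same continuation class.
\end{prop}

\begin{proof}
We write $A,W,B,V^{\pm}$ for the pieces of $E$ and add a subscript for those of the
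ends. The hypothesis says that
\begin{equation}\label{acyclic}
H_{\ast}(W,V^{-}\cup W_{0})=H_{\ast}(W,V^{+}\cup W_{0})=0.
\end{equation}
By duality the same holds with $W_{1}$ in place of $W_{0}$. As in
Lemma \ref{whitehead}, the groups $H_{\ast}(V^{-},V^{-}_{0})$, $H_{\ast}(W,W_{0})$ and
$H_{\ast}(V^{+},V^{+}_{0})$ are identified with one graded group $v_{\ast}$, and
$$v_{\ast}\cong a_{\ast}\oplus b_{\ast},\qquad a_{\ast}=H_{\ast}(A,A_{0}),\quad
b_{\ast}=H_{\ast}(B,B_{0}).$$
We shall kill $v_{\ast}$ by splitting off traces of transfers. There are three steps.

\subsubsection*{Construction of a half ball.}
Suppose that $v_{i}=0$ for $i<j$, where $2\leq j\leq n-3$. Let $x\in v_{j}$ be a non-zero
element whose image in $b_{j}$ is zero. By (H1), $V^{-}$ and $V^{+}$ have handle
decompositions on their lower ends with handles of index $\geq j$.

Regard $B$ as a cobordism from $U=B_{0}\cup V^{+}$ to $B_{1}$. Since
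$v_{\ast}\rightarrow b_{\ast}$ is onto, $H_{i}(B,U)$ is the kernel of
$v_{i-1}\rightarrow b_{i-1}$. Hence $(B,U)$ is $j$-connected and $x$ is the boundary of a
class in $H_{j+1}(B,U)$. By (H1) this class is a sum of cores of $(j+1)$-handles attached
to $U$. A boundary connected sum of parallel copies of these cores is an embedded disk
$\Delta_{B}\subset B$ that represents it. By Lemma \ref{onedisk} we may assume that
$\partial\Delta_{B}$ meets $V^{+}$ in a single disk $d^{+}$. This disk represents $x$, and
the rest of $\partial\Delta_{B}$ is a disk in $B_{0}$.

By (\ref{acyclic}) and (H2), $W$ is a trivial cobordism from $V^{+}\cup W_{1}$ to
$W_{0}\cup V^{-}$, relative to their common boundary $V^{+}_{0}\sqcup V^{-}_{1}$. In this
product $d^{+}$ sweeps out a $(j+1)$-disk $\Delta_{W}$. Its boundary is $d^{+}\cup d'$,
where $d'$ is a disk in $W_{0}\cup V^{-}$ whose class in $v_{j}$ is $x$. By
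Lemma \ref{onedisk} we may assume that $d'$ meets $V^{-}$ in a single disk $d^{-}$. Then
$\Delta_{W}\cong d^{+}\times I$, with ends $d^{\pm}$ and with side in $W_{0}$.

The union of $\Delta_{B}$, $\Delta_{W}$ and a collar of $d^{-}$ in $A$ is an embedded copy
of the split half ball $\Delta^{j+1}$, with flat face in $M\times 0$. If instead the image
of $x$ in $a_{j}$ is zero, the same construction applies with $A$ and $B$ interchanged.

\subsubsection*{Removal of traces.}
A regular neighborhood of $M\times 0\cup\Delta^{j+1}$ is the trace of a transfer from
$D_{0}$ to some $D_{0}'$. By uniqueness of collars, its complement is a smooth splitting
$E'$ of $M\times I$ with ends $D_{0}'$ and $D_{1}$. Both $E'$ and $D'_{0}$ are simply
connected, because $2\leq j\leq n-3$.

Condition (\ref{acyclic}) holds for $E'$ by excision, since
$V^{\pm}\cup W_{0}\cup\Delta_{W}$ collapses to $V^{\pm}\cup W_{0}$. Also by excision,
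$v'_{\ast}=H_{\ast}(V^{+},V^{+}_{0}\cup d^{+})$. So $v'_{j}=v_{j}/\langle x\rangle$, and the
only other group that can change is $v_{j+1}$. It does not change if $x$ has infinite
order.

The group $v_{j}$ is finitely generated, and it is generated by elements that vanish in
$a_{j}$ or in $b_{j}$. Hence finitely many steps kill it. We have $v_{0}=v_{1}=0$, and we
do this in turn for $j=2,\dots,n-3$.

Now $v_{i}\cong H^{n-i}(V^{+},V^{+}_{1})$ and the pair $(V^{+},V_{1}^{+})$ is $1$-connected.
So $v_{\ast}$ is free and concentrated in degree $n-2$. Consequently
$H_{\ast}(V^{+},V^{+}_{1})$ is free and concentrated in degree $2$. Turn $E$ upside down
and repeat the construction with $j=2$, each time taking for $x$ a basis element of one of
the two summands. This kills the remaining homology without creating any.

\subsubsection*{The product structure.}
We have reached the case $v_{\ast}=a_{\ast}=b_{\ast}=0$. By (H2), applied first to $V^{\pm}$
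and then to $A$, $W$ and $B$, there is a diffeomorphism of $M\times I$ which is the identity
on $M\times 0$ and takes $D_{0}\times I$ to $E$. So $D_{1}$ is the image of $D_{0}$ under a
diffeomorphism pseudo-isotopic to the identity. By (H3) the two splittings are isotopic.
The original ends are thus related by transfers and an isotopy, and
Proposition \ref{moves} applies.
\end{proof}

\subsection{Surgery.}
Let $Z$ be a compact simply connected manifold of dimension $m\geq 6$, and put
$k=\lfloor m/2\rfloor$. Let $P=P_{1}\cup_{Q}P_{2}$, where $Q$ has a product neighborhood. A
map $f:Z\rightarrow P$ transverse to $Q$ cuts $Z$ into $Z_{1}\cup_{V}Z_{2}$.

Recall the operation of \emph{exchange} \cite{Browder}. Let
$(D^{r},S^{r-1})\subset(Z_{1},V)$ be an embedded disk away from $\partial Z$, given together
with a compression of its image into $Q$. Deform $f$ so that a neighborhood of the disk maps
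into the product neighborhood of $Q$, and then alter the normal coordinate. In this way a
tubular neighborhood of the disk passes from $Z_{1}$ to $Z_{2}$. Up to homotopy, the new
pieces satisfy
\begin{equation}\label{exchange}
Z_{2}'=Z_{2}\cup D^{r},\qquad Z_{1}=Z_{1}'\cup D^{m-r},\qquad V\cup D^{r}=V'\cup D^{m-r}.
\end{equation}

\begin{lem}\label{below}
Suppose that $P_{1}$, $P_{2}$ and $Q$ are simply connected and have finitely generated
homology groups. Let $f$ be $(k-1)$-connected and transverse to $Q$ along $\partial Z$.
After a homotopy relative to $\partial Z$, the manifolds $Z_{1}$, $Z_{2}$ and $V$ are simply
connected and their maps to $P_{1}$, $P_{2}$ and $Q$ are $(k-1)$-connected.
\end{lem}

\begin{proof}
As $k\geq 3$, the map $f$ is onto on $\pi_{2}$. Represent the images in $\pi_{2}(P)$ of
generators of $\pi_{2}(P_{1})$ and $\pi_{2}(P_{2})$ by disjoint spheres embedded in $Z$.
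Deform $f$ so that it restricts to these generators, and then make it transverse to $Q$. In
the next paragraph all disks are chosen to miss these spheres.

Points and arcs can always be exchanged, since $(P_{i},Q)$ is $1$-connected. We use them to
make $V$ non-empty and connected, and then to make both maps
$\pi_{1}V\rightarrow\pi_{1}Z_{i}$ onto. A loop in $V$ that is trivial in $Z_{i}$ bounds a disk
there. The class of this disk in $\pi_{2}(P_{i},Q)$ comes from $\pi_{2}(P_{i})$, so it can be
cancelled by adding copies of the chosen spheres. Hence an exchange kills the loop. We first
kill the kernel of $\pi_{1}V\rightarrow\pi_{1}Z_{1}$. Then $\pi_{1}Z_{2}=\pi_{1}Z=1$, and we
kill $\pi_{1}V$ by disks in $Z_{2}$. All three manifolds are now simply connected.

Assume that $H_{i}(Q,V)=0$ for $i<r$, where $2\leq r\leq k-1$. By the Mayer-Vietoris sequence,
$$H_{i}(Q,V)\longrightarrow H_{i}(P_{1},Z_{1})\oplus H_{i}(P_{2},Z_{2})$$
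is onto for $i\leq k-1$. So the Hurewicz theorem applies in degree $r$ to all three pairs,
and $H_{r}(Q,V)$ is generated by elements that vanish in one of the two summands. Such an
element $x$ gives an $r$-disk in $Z_{1}$ or $Z_{2}$ with a compression into $Q$. We embed it by
general position and exchange it. By (\ref{exchange}), and because $m-r\geq r+2$, this
replaces $H_{r}(Q,V)$ by its quotient by $x$ and preserves what has already been achieved.
Finitely many exchanges kill $H_{r}(Q,V)$. The lemma follows by induction on $r$.
\end{proof}

\begin{prop}\label{surgery}
Let $T$ be a simply connected splitting whose pieces have finitely generated homology groups.
Let $Z$ be $M$ or $M\times I$, and let $f:Z\rightarrow|T|$ be $(k-1)$-connected. Let
$\alpha:X(T)\rightarrow X$ and $\beta:Y(T)\rightarrow Y$ be $(k+1)$-connected pointed maps to
complexes with finitely generated total homology. Assume one of the following.

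a. $Z=M$, and $(\alpha\wedge\beta)\mu_{T}f$ sends $[M]$ to a duality class.

b. $Z=M\times I$, and $f$ restricts on the ends to maps $D_{i}\rightarrow T$ of smooth
splittings for which $X(D_{i})\rightarrow X$ and $Y(D_{i})\rightarrow Y$ are homology
equivalences.

Then $f$ is homotopic, relative to $\partial Z$, to a map $E\rightarrow T$, where $E$ is a simply
connected smooth splitting of $Z$ and both $X(E)\rightarrow X$ and $Y(E)\rightarrow Y$ are
homology equivalences.
\end{prop}

\begin{proof}
Using collars we may assume that $f$ is transverse to the hypersurfaces of $T$ along
$\partial Z$. We mark the pieces of $T$ by a subscript. For any smooth splitting $E$ obtained by
deforming $f$, put
$$K_{i}=H_{i+1}(X,X(E)),\qquad L_{i}=H_{i+1}(Y,Y(E)),$$
and let $K^{i}$, $L^{i}$ be the corresponding cohomology groups. We have to make $K_{\ast}$ and
$L_{\ast}$ vanish. The proof has three steps.

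\subsubsection*{Duality of the kernels.}
We claim that
\begin{equation}\label{dual}
K_{i}\cong L^{m-i},\qquad L_{i}\cong K^{m-i}.
\end{equation}
In case a, the composite
$$H^{m-i}(Y)\rightarrow H^{m-i}(Y(E))\cong H_{i}(X(E))\rightarrow H_{i}(X)$$
is the slant product with a duality class, so it is an isomorphism. Hence the first map is split
injective with cokernel $L^{m-i}$, the last is split surjective with kernel $K_{i}$, and these two
groups are isomorphic. In case b we have $K_{i}=H_{i}(W,V^{-}\cup W_{0})$ and
$L^{i}=H^{i}(W,V^{+}\cup W_{1})$, and the claim is Poincar\'e-Lefschetz duality. The second
isomorphism is symmetric to the first.

\subsubsection*{Representation by disks.}
Apply Lemma \ref{below} to $|T|$ cut along $V_{T}^{+}$. Apply it again to the resulting map
$A\cup W\rightarrow A_{T}\cup W_{T}$, cutting along $V_{T}^{-}$. We obtain a simply connected
splitting $E$ such that
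\begin{equation}\label{conn}
V^{\pm}\rightarrow V_{T}^{\pm}\ \text{ and }\ W\rightarrow W_{T}\ \text{ are $(k-1)$-connected.}
\end{equation}
Consider the exact sequence
$$H_{j+1}(W_{T},W)\rightarrow H_{j+1}(X(T),X(E))\rightarrow H_{j}(V_{T}^{-},V^{-})
\rightarrow H_{j}(W_{T},W).$$
For $j\leq k$ its second term maps onto $K_{j}$, by the assumption on $\alpha$. In particular
$K_{j}=0$ for $j\leq k-2$. There is a similar sequence of homotopy groups. Its second term
consists of the maps $(D^{j},S^{j-1})\rightarrow(W,V^{-})$ with a compression of their image in
$W_{T}$ into $V_{T}^{-}$. For $j\leq k$, by \ref{ranges}, the Hurewicz map is onto on the first term
and bijective on the last two. So it is onto on the second term.

Thus, for $j=k-1$ or $k$, every $x\in K_{j}$ is represented by such a disk. We embed it by (H4) and
exchange it from $W$ to $A$. As $j\geq 2$ and $m-j\geq k\geq 3$, formula (\ref{exchange}) shows that
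$E$ stays simply connected and that (\ref{conn}) still holds. The space $X(E)$ acquires a
$(j+1)$-cell that represents $x$. So $K_{j}$ is replaced by $K_{j}/\langle x\rangle$. The only other
group among the $K_{i}$ that can change is $K_{j+1}$, and it does not change if $x$ has infinite
order. The space $Y(E)$ loses an $(m-j)$-cell. So those $L_{i}$ with $i<m-j-1$ that were zero remain
zero. All this also holds with $K$ and $L$ interchanged.

\subsubsection*{The middle dimension.}
First kill $K_{k-1}$ and then $L_{k-1}$. Now $K_{i}=L_{i}=0$ for $i<k$.

If $m=2k$, then (\ref{dual}) and the universal coefficient theorem show that $K_{\ast}$ is free and
concentrated in degree $k$. Killing the elements of a basis one after the other gives $K_{\ast}=0$.
Then $L_{\ast}=0$ by (\ref{dual}).

If $m=2k+1$, kill $K_{k}$. We still have $L_{i}=0$ for $i<k$. By (\ref{dual}), $L_{\ast}$ is now free
and concentrated in degree $k$. Killing a basis gives $L_{\ast}=0$, and hence $K_{\ast}=0$.
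\end{proof}

\subsection{Classification.}

\begin{theo}\label{main}
Let $M$ be closed, simply connected and of dimension $n\geq 6$. The saturated index is a bijection
from the set of continuation classes of simple isolated invariant sets in $M$ to the set of
equivalence classes of dual types on $M$.
\end{theo}

\begin{proof}
The map is well defined by Proposition \ref{invariant}. By Lemma \ref{whitehead}, the pieces of any
dual type $(T,e)$ have finitely generated homology groups. So Proposition \ref{surgery} can be used
with $\alpha$ and $\beta$ the identity maps.

Suppose that two simple sets have the same saturated index $(T,e)$. There are simply connected
splittings $D_{0}$, $D_{1}$ in their classes and index equivalences $D_{i}\rightarrow T$ that are
homotopic as maps $M\rightarrow|T|$. Apply case b of Proposition \ref{surgery} to a homotopy between
them. We obtain a simply connected splitting $E$ of $M\times I$, with ends $D_{0}$ and $D_{1}$, and an
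index equivalence $E\rightarrow T$ that extends the given maps. Then $D_{0}\subset E$ is an index
equivalence. By Proposition \ref{concordance} the two sets are related by continuation.

Conversely, let $(T,e)$ be a dual type. Case a of Proposition \ref{surgery} deforms $e$ to an index
equivalence $D\rightarrow T$, where $D$ is a simply connected smooth splitting of $M$. The class of $D$
is simple, and its saturated index is $(T,e)$ by Proposition \ref{invariant}.
\end{proof}

\subsection{Duality.}
Assume now that $M=S^{n}$, still with $n\geq 6$. A \emph{dual triple} $(X,Y,\mu)$ consists of two
simply connected pointed spaces having the homotopy type of finite complexes, and a homotopy class of
$n$-dualities $\mu:S^{n}\rightarrow X\wedge Y$. Two triples are equivalent if there are homotopy
equivalences $X\rightarrow X'$ and $Y\rightarrow Y'$ whose smash product takes $\mu$ to $\mu'$.

A simple set $S$ has the dual triple $(X(D),Y(D),\mu_{D})$, where $D$ is a splitting in its class. Its
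first two entries are $c_{\gamma}(S)$ and $c_{-\gamma}(S)$. The triple is a continuation invariant by
Proposition \ref{moves}, because $\mu_{D}$ is natural and both ends of a trace include in it by homotopy
equivalences on $X$ and $Y$.

\begin{theo}\label{meta}
Let $(X,Y,\mu)$ be a dual triple in which $X$ is $(p-1)$-connected and $Y$ is $(q-1)$-connected,
$p,q\geq 2$.

a. If $n\leq 2(p+q)-1$, it is the triple of a simple isolated invariant set in $S^{n}$.

b. If $n\leq 2(p+q)-2$, this simple set is unique up to continuation. Moreover, in this range every
stable $n$-duality between $X$ and $Y$ comes from a unique $\mu$.
\end{theo}

\begin{proof}
Let $T$ be the splitting given by the diagram
$$\ast\longleftarrow Y\longrightarrow X\times Y\longleftarrow X\longrightarrow\ast\ .$$
Then $X(T)\simeq(X\times Y)/Y$ and $Y(T)\simeq(X\times Y)/X$. Let $\alpha$ and $\beta$ be the projections
of these spaces to $X$ and $Y$. Each has a section with cofibre $X\wedge Y$, so both are
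$(p+q)$-connected. The space $|T|$ is $X\times Y$ with cones attached on the two factors, and
$$(\alpha\wedge\beta)\mu_{T}:|T|\longrightarrow X\wedge Y$$
is a homotopy equivalence. In particular $|T|$ is $(p+q-1)$-connected. So the connectivity assumptions
of Proposition \ref{surgery} hold, for any map from $S^{n}$ or $S^{n}\times I$ to $|T|$, as soon as
$k+1\leq p+q$. This is the inequality in a when $m=n$, and the inequality in b when $m=n+1$.

For a, regard $\mu$ as a map $S^{n}\rightarrow|T|$ and apply case a of Proposition \ref{surgery}. We
obtain a simply connected splitting $D$ and homotopy equivalences $X(D)\rightarrow X$,
$Y(D)\rightarrow Y$ that take $\mu_{D}$ to $\mu$.

For b, let $D_{0}$ and $D_{1}$ be simply connected splittings with triple $(X,Y,\mu)$. The two quotient
maps give a map $W_{i}\rightarrow X\times Y$ which sends $V_{i}^{-}$ into $\ast\times Y$ and $V_{i}^{+}$
into $X\times\ast$. It defines a map of splittings $D_{i}\rightarrow T$, whose composite with the
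equivalence above is $\mu$. So the two maps $S^{n}\rightarrow|T|$ are homotopic. Case b of
Proposition \ref{surgery} gives a splitting $E$ of $S^{n}\times I$ for which $D_{0}\subset E$ is an index
equivalence, and Proposition \ref{concordance} gives the continuation. The last assertion follows from
\ref{ranges}, applied to $X\wedge Y$.
\end{proof}

If the rest points of a gradient flow have indices in $[p,n-q]$, then its two Conley indices have the
connectivities in the theorem. The inequality in b says that this interval has length at most $n/2-1$.

\begin{cor}\label{alone}
Let $2\leq p\leq d\leq n-2$ and $n\geq 2d-p+1$. Let $X$ be a finite complex whose cells, other than the
base point, have dimensions in $[p,d]$. There is exactly one continuation class of simple sets in $S^{n}$
with Conley index $X$.
\end{cor}

\begin{proof}
Put $q=n-d$. Then $n-p\leq 2q-1$ and $n\leq 2(p+q)-2$. The stable $n$-dual of $X$ has cells in dimensions
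$[q,n-p]$, so by \ref{ranges} it is represented by a $(q-1)$-connected complex. Hence $X$ belongs to a dual
triple.

Let $(X,Y,\mu)$ and $(X,Y',\mu')$ be two such triples. By duality, $Y$ and $Y'$ are $(q-1)$-connected and
are equivalent to complexes of dimension at most $n-p$. There is a stable equivalence $Y\rightarrow Y'$
taking $\mu$ to $\mu'$. By \ref{ranges} it comes from a map of spaces, which is a homotopy equivalence. So
the triple is unique, and Theorem \ref{meta} applies.
\end{proof}

\begin{cor}\label{sharp}
a. In $S^{9}$ there are exactly two continuation classes of simple sets with Conley index
$S^{3}\vee S^{6}$. For both of them the index of the inverse flow is $S^{3}\vee S^{6}$. Thus
Corollary \ref{alone} fails for $n=2d-p$.

b. Let $p,q\geq 2$, with $p+q$ even, and let $n=2(p+q)-1$. There are infinitely many continuation classes
of simple sets in $S^{n}$ that have the indices
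$$X=S^{p}\vee S^{n-q},\qquad Y=S^{q}\vee S^{n-p}$$
and the same stable duality. Thus the classification by stable dualities fails one dimension beyond the
range of Theorem \ref{meta}.
\end{cor}

\begin{proof}
In both cases we use the wedges $X$ and $Y$ displayed in b; in case a we take $p=q=3$ and $n=9$. Put
$r=p+q$. Then $X\wedge Y=S^{r}\vee S^{n}\vee S^{n}\vee S^{2n-r}$, and
$$\pi_{n}(X\wedge Y)=\pi_{n}(S^{r})\oplus\Z\oplus\Z.$$
The dualities are the elements $(\theta,\pm 1,\pm 1)$. A self-equivalence of $X$ is given by a sign on each
sphere and an element of $\pi_{n-q}(S^{p})$, and similarly for $Y$. Such equivalences change the two signs
of a duality arbitrarily. They change $\theta$ by composing it with a map of degree $\pm 1$ and by adding
suspensions of elements of $\pi_{n-q}(S^{p})$ and $\pi_{n-p}(S^{q})$.

a. Any dual of $X$ in a dual triple is of the form $S^{3}\cup e^{6}$ and splits stably. Since
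$\pi_{5}(S^{3})\rightarrow\pi_{2}^{s}$ is injective, it is equivalent to $S^{3}\vee S^{6}$. The image of
$\pi_{6}(S^{3})=\Z/12$ in $\pi_{9}(S^{6})=\Z/24$ has index two \cite{Toda}. So there are exactly two triples,
distinguished by $\theta$ modulo $2$. As $9\leq 2(3+3)-2$, Theorem \ref{meta} gives exactly two classes.

b. Here $\theta\in\pi_{2r-1}(S^{r})$. Its Hopf invariant is unchanged by the operations above, because
suspensions have Hopf invariant zero. Take for $\theta$ the multiples of the Whitehead product
$[\iota_{r},\iota_{r}]$. They are stably trivial and, as $r$ is even, their Hopf invariants are all
different. The corresponding triples are pairwise inequivalent, and part a of Theorem \ref{meta} realizes
each of them.
\end{proof}

\begin{rem}
The results of this subsection hold for flows and continuations in $\R^{n}=S^{n}-\{\infty\}$. Indeed, choose
$D(N,f)$ with $\infty\in B$. The transfers in Lemma \ref{simple} and Proposition \ref{concordance} are along
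disks of positive codimension, so they can be made to avoid $\infty$. As $B$ is connected, the diffeomorphism
at the end of the proof of Proposition \ref{concordance} may be assumed to fix $\infty$. Since
$\pi_{1}(S^{n})=0$, it is then isotopic to the identity through diffeomorphisms fixing $\infty$.
\end{rem}

\begin{rem}
Proposition \ref{moves} uses no assumption on fundamental groups, but Propositions \ref{concordance} and
\ref{surgery} depend on simple connectivity and on $n\geq 6$. We therefore do not obtain a classification in
dimensions at most five, on manifolds that are not simply connected, or for sets that are not simple. In
particular, attractors are not covered.
\end{rem}

\end{document}
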